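# Toroidal surgery slopes are at most four times the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni proved that every exceptional slope $r$ of a genus $g$ hyperbolic fibered knot with veering monodromy satisfies $|r|\le 4g$. We show that for toroidal slopes this bound holds for every hyperbolic knot in $S^3$, as Teragaito conjectured in 2003. We also sharpen both parts of Ni's theorem for fibered knots.

## 1. Introduction

Throughout, $K\subset S^3$ is a hyperbolic knot of genus $g$, and $K(r)$ is the result of $r$-surgery, $r\in\mathbb Q$. The slope $r$ is *exceptional* if $K(r)$ is not hyperbolic. It is *toroidal* if $K(r)$ contains an incompressible torus.

### Previous results

**Theorem (Ni [Ni]).** *Let $K$ be fibered and $r=p/q$ exceptional.*

1. *If the monodromy is right-veering, then $0\le r\le 4g$, and $r\ne4g$ if $K(r)$ is a small Seifert fibered L-space.*
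2. *If the monodromy is neither right- nor left-veering, then $|q|\le2$.*

For arbitrary $K$, Ichihara proved that exceptional slopes satisfy $|r|\le 10.05g$ [I1], and that $|q|\le2$ or $|r|\le4g$ [I2]. For elliptic surgeries $|r|\le 4g-1$; see [SS].

Teragaito [T] conjectured that every toroidal slope satisfies $|r|\le4g$, and proved this for genus one knots and alternating knots. Ichihara and Teragaito [IT] proved it when $K(r)$ contains a Klein bottle. Eudave-Muñoz and Guzmán-Tristán [EG] gave bounds depending on the least number $t$ of intersections of an incompressible torus with the surgery core. They obtained the conjectured bound for $t\ge6$, but weaker linear bounds for $t=2$ and $t=4$.

### New results

**Theorem A.** *Every toroidal slope $r$ of a hyperbolic knot in $S^3$ satisfies $|r|\le4g$.*

**Theorem B.** *Let $K$ be fibered and $r$ exceptional.*

1. *If the monodromy is right-veering and $r$ is not toroidal, then $1\le r\le4g-1$.*
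2. *If the monodromy is neither right- nor left-veering, then $r$ is an integer.*

**Corollary C.** *Every exceptional slope of every hyperbolic knot satisfies $|r|\le4g$, except possibly when $K(r)$ is Seifert fibered over $S^2$ with three exceptional fibers and is not an L-space.*

The upper bounds are sharp. The $(-2,3,7)$ pretzel knot has genus $5$, toroidal slope $20$ and lens space slope $19$. The exception in Corollary C is not resolved here.

The main work is in the cases $t=2$ and $t=4$. We also include a short proof for $t\ge6$, so nothing depends on [EG].

Besides Ni's theorem, the proof of Theorem A uses the following results about hyperbolic knots.

* **(E1)** If $K(r)$ is reducible, then $|r|\le2g-1$ [MS].
* **(E2)** If $K(r)$ contains a Klein bottle, then $|r|\le4g$ [IT].
* **(E3)** A knot with a non-integral toroidal slope is an Eudave-Muñoz knot [GL2]. These are closures of positive or negative braids [EM], so they are fibered with right- or left-veering monodromy.

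## 2. Intersection graphs

Suppose Theorem A fails. By (E3) and Ni's theorem the slope is an integer $p$, and after mirroring
$$p\ge4g+1 .$$
By (E1) and (E2), the rational homology sphere $Y=K(p)$ is irreducible and contains no Klein bottle.

We use the standard setup of [CGLS, GL1]. Let $X$ be the knot exterior and $K^*\subset Y$ the surgery core. For a surface $Z\subset Y$, write $|Z|=|Z\cap K^*|$. Choose an incompressible torus $\hat T$ minimizing $t=|\hat T|$. It splits $Y$ into a *black* side $M_1$ and a *white* side $M_0$, and $t\ge2$ is even.

The filling solid torus meets $\hat T$ in discs $v_x$, $x\in\mathbb Z/t$, called *vertices*. Let $H_x$ be the 1-handle from $v_x$ to $v_{x+1}$; it is black for odd $x$. The surface $T=\hat T\cap X$ is essential in $X$.

Let $F$ be a genus $g$ Seifert surface whose boundary meets each $\partial v_x$ in $p$ points. We may assume that all components of $F\cap T$ are essential in both surfaces. The arc components are called *edges*, and an *$xy$-edge* joins $v_x$ to $v_y$. By the parity rule, $x$ and $y$ have opposite parity.

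Number the endpoints of edges by $\mathbb Z/pt$ along $\partial F$, so that the point $P$ lies on $v_P$. Since the slope is integral, the points $P,P+t,P+2t,\dots$ occur in this order around $v_P$. On $\hat T$ this order is clockwise for one parity and anticlockwise for the other.

Hence two adjacent edges that are parallel in $T$ have endpoints $P,P'$ and $P+t,P'+t$. We call the second the *successor* of the first. A *family* is a parallelism class of edges in $T$. It has a *first* edge and a *last* edge.

The interval $[tj+x,tj+x+1]\subset\partial F$, $0\le x<t$, is the *corner* of *type* $x$ and *index* $j\in\mathbb Z/p$. It runs along $H_x$, from its *start* on $v_x$ to its *end* on $v_{x+1}$.

A set $\mathcal G$ of edges cuts $F$ into *faces*, whose boundary components are *cycles*. When no set is named, we mean the set of all edges; each cycle then has a single colour. If $\mathcal G$ has $D(\mathcal G)$ disc faces, the Euler characteristic gives
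$$2g-1\ge\#\mathcal G-D(\mathcal G).\tag{1}$$

Suppose $N$ corners of one type are numbered cyclically, and $\mathcal G$ consists of edges joining the end of the $j$th to the start of the $(j+d)$th, for all $j$. We call $\mathcal G$ a *rotation graph*. It has $\gcd(d,N)$ cycles through these corners and $\gcd(d-1,N)$ other cycles.

### Annuli

Annuli in $\hat T$ always have essential cores. Let $A\subset\hat T$ be an annulus, and let $B\subset M_i$ be a properly embedded annulus with $\partial B=\partial A$. It splits $M_i$ into $V\supset A$ and $V'$. Call $B$ *essential* if it is parallel to neither $A$ nor $\hat T\setminus A$. Call it a *cap* for $A$ if $|B|<|A|$; by parity, $|B|\le|A|-2$. The next lemma collects arguments of the kind used in [GL1].

**Lemma 1.**

(a) *A cap is not parallel to $A$, and $V'$ is a solid torus. The cap is essential if $|A|\le t/2$ or if $V$ is a solid torus.*

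(b) *If $A_0,A_1$ have disjoint interiors and $B_i\subset M_i$ are essential with $\partial B_i=\partial A_i$, then $|B_0|+|B_1|\ge|A_0|+|A_1|$.*

(c) *Suppose two disjoint annuli have disjoint caps on the same side. Then both caps are essential, there is no third such annulus and cap, and each of the two complementary annuli $C,C'\subset\hat T$ contains at most $t/2-2$ vertices.*

*Proof.* A torus in $Y$ containing a homotopically nontrivial curve is incompressible or bounds a solid torus.

(a) The first sentence follows from the minimality of $t$, since $|\partial V'|<t$. Suppose $B$ is parallel to $\hat T\setminus A$. Then $V\cong M_i$ is not a solid torus. Also $A\cup B$ is isotopic to $\hat T$, so $t<2|A|$.

(b) Replace each $A_i$ in $\hat T$ by $B_i$. The new torus bounds $V_0\cup_{A_0}V_1'$ and $V_1\cup_{A_1}V_0'$. Each of these contains an incompressible annulus that is not boundary-parallel, so neither is a solid torus. The new torus is therefore incompressible, and minimality applies.

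(c) The second cap $B^\dagger$ lies in the solid torus $V'$, so it is boundary-parallel there. By (a), it is parallel across $N=V'\setminus V^\dagger$ and not across $V^\dagger$. Its slope is therefore not longitudinal in $V'$, so $B$ is essential. By symmetry, so is $B^\dagger$.

A third cap would lie in $N$, where the slope is longitudinal, contrary to (a). Finally, $C$ is parallel across $N$ to $B\cup C'\cup B^\dagger$. Minimality gives $|C|\le t-|C|-4$. ∎

### Scharlemann discs

A *Scharlemann disc* of type $x$ is a disc face $f$ all of whose corners have type $x$. Its *length*, the number of corners, is at least $2$. Its edges do not lie in a disc of $\hat T$, since $Y$ has no lens space summand.

Suppose its edges lie in an annulus. Let $A_f$ be a thin neighbourhood of its edges and two vertices, together with all complementary discs. Vertices in those discs are *trapped* by $f$. Tubing $A_f$ along $H_x$ and compressing along $f$ gives a cap for $A_f$.

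**Lemma 2.** *Let $f$ be a Scharlemann disc of type $x$ and length $\ell<p$.*

(a) *If every edge of $f$ has a successor, the successors bound a Scharlemann disc.*

(b) *If exactly one edge has no successor, an isotopy of $F$ creates a new Scharlemann disc of type $x$ and length $\ell$. Only one other face of that colour changes. That face has a corner of type $x$ and was not a Scharlemann disc of length $\ell$.*

*The same statements hold for predecessors.*

*Proof.* (a) The successors form a cycle homotopic in $X$ to $\partial f$, and $F$ is incompressible.

(b) Let $e$ be the exceptional edge. Take the union of $f$, the $\ell-1$ rectangles of $T$ leading to the successors, and the $\ell$ rectangles of $\partial X$ leading to the next corners of type $x$. This is a disc. Its boundary consists of a path in $T$ along $e$ and a path in the boundary of a face $f^+\ne f$.

Push this disc slightly, so that it meets $F\cup T$ only in its boundary, and isotope $F$ across it. This splits a parallel copy of $f$ off $f^+$. If $f^+$ had been a Scharlemann disc of length $\ell$, incompressibility of $T$ would make its remaining edge a successor of $e$. ∎

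Consider the Scharlemann discs of a given type and length whose edges lie in two given families. When no move (b) applies to them, they are in *normal position*. By (a), they then form a single *band* $f_1,\dots,f_w$ of successive discs. The disc $f_1$ contains the first edges of both families, and $f_w$ contains both last edges.

## 3. The case $t=2$

Let $D=D_0+D_1$ count the white and black disc faces. By (1), $p-2D\le-3$. We show that $p-2D\ge-2$.

The edge leaving the end of black corner $j$ arrives at the start of a black corner $\sigma(j)$. Index this edge by $j$. The black cycles are the orbits of $\sigma$, and the white cycles are the orbits of $\tau(j)=\sigma(j)-1$.

### 3.1 Some disc face is a bigon

Call a cycle with edges in two families *primitive* if it is a bigon with one edge in each, or if it has odd length and alternates between the families except at one corner.

Two primitive cycles of opposite colours on the same two families cannot both bound discs. Indeed, let $A$ be the annulus containing the families. The word of each cycle is primitive in $\pi_1(A\cup H_x)$, so its region $V$ is a solid torus and its cap is essential. This contradicts Lemma 1(b), applied to $A$ and its complement.

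Assume the bigon is black, and maximize the number of black bigon discs. We obtain a band of $w$ bigons using all the edges of two families $\mathcal A,\mathcal B$. So $\sigma$ exchanges two intervals of length $w$. Let $R,R'$ be the complementary intervals.

Cut $\hat T$ along the annulus containing $\mathcal A\cup\mathcal B$. One boundary circle of the remaining annulus carries the ends of $R$ and the starts of $R'$. The other carries the ends of $R'$ and the starts of $R$. Every remaining edge spans this annulus, since otherwise it would belong to $\mathcal A$ or $\mathcal B$. Hence $\sigma$ preserves $R$ and $R'$.

The rotation graph $\mathcal A\cup\mathcal B$ has at most two white cycles. If $R$ and $R'$ are both nonempty, the cyclic order of the spanning edges forces $\sigma$ to fix them pointwise. Monogons do not bound discs, so $D\le w+2$, while $p\ge2w+2$. This gives $p-2D\ge-2$.

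So assume $R'=\emptyset$. If $\mathcal A\cup\mathcal B$ has two white cycles, then $w$ is odd. One of them avoids $R$ and is primitive, so it bounds no disc. Thus at most one white disc meets $\mathcal A\cup\mathcal B$. This settles the case $R=\emptyset$.

Otherwise, the edges from $R$ form a rotation graph with $e=p-2w$ edges. Say it has $a$ black and $b$ white cycles. Then $\gcd(a,b)=1$ and $ab\mid e$. In the full graph, one of its white cycles is spliced to a cycle of $\mathcal A\cup\mathcal B$. If $N$ of its other cycles bound no disc, then
$$p-2D\ge e-2a-2b+2N.$$
The right side is at least $-2$ if $e\ge2ab$ or if $a,b\ge3$. Two cases remain.

* If $e=ab$ and $\min(a,b)=1$, monogons give $N\ge\max(1,e-1)$.
* If $e=ab$ and $\min(a,b)=2$, then $e=2c$ with $c\ge3$ odd, and the rotation is by $c$ or $c+1$. Each colour has an unspliced primitive cycle, so $N\ge1$.

In both cases $p-2D\ge-2$.

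### 3.2 No disc face is a bigon

Now $D_i\le p/3$. Since $2D\ge p+3$, we get $p\ge9$ and $D_0,D_1\ge3$.

The black cycles are disjoint curves on the genus two surface $\Sigma=\partial(M_1\cap X)$. Transfer the white cycles to $\Sigma$ by placing each white corner between consecutive black corners. Along each edge, the white cycle arrives on one side of the black cycle and leaves on the other. So the two systems cross once for each edge, always with the same sign.

All curves of one colour cross $\partial v_1$ in the same direction. They therefore form at most three parallelism classes, and if there are three, the third is homologous to the sum of the first two. Adjacent parallel curves consist of successive edges.

$(*)$ *A cycle of length 3 cannot meet three parallel cycles of length 3 of the other colour.*

Indeed, suppose the three parallel cycles are white, and let $j$ be an edge shared by the black cycle and the first of them. Then $j=\sigma^3(j)=\tau^3(j)+3=j+3$ in $\mathbb Z/p$, which is false. The other colour is symmetric.

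Let $w\ge0$ be the number of black curves in the third class. For $j=1,2$, let $W_j$ be $w$ plus the number of black curves in class $j$, and let $\ell_j$ be their length. Define $w',W_j',\ell_j'$ for white. Let $I$ be the intersection matrix of the classes numbered $1$ or $2$. It has size at most $2\times2$ and no zero row or column, and
$$p=\sum_{j,k}I_{jk}W_jW_k',\qquad \ell_j=\sum_kI_{jk}W_k',\qquad \ell_k'=\sum_jI_{jk}W_j .$$
Write $[\ell]=1$ if $\ell\ge3$, and $[\ell]=0$ otherwise.

**$I$ has no zero entry.** Then $D_0D_1\le p\le2D-3$. This forces $p=9$, with three triangular discs of each colour. By $(*)$, each side has two nonparallel discs. They cut $M_i\cap X$ into a ball, so $H_1(M_i,\hat T)=\mathbb Z/3$. But the cyclic group $H_1(Y)$ surjects onto $H_1(Y,\hat T)=(\mathbb Z/3)^2$, a contradiction.

**$I$ has one zero entry, say $I_{21}$.** Put $a=W_1\le\ell_1'$ and $b=W_2'\le\ell_2$. Then $D_1\le a+[\ell_2]W_2$ and $D_0\le b+[\ell_1']W_1'$. Since $\ell-2[\ell]\ge\max(1,\ell-2)$,
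$$p-2D\ge W_1'\max(1,a-2)+W_2\max(1,b-2)+(a-2)(b-2)-4 .$$
This is at least $-2$ if $a,b\ge2$. If $a=1$, then $D_1\ge3$ gives $W_2\ge2$, and the same bound follows. The case $b=1$ is symmetric.

**$I$ is diagonal.** The union of all the curves is connected, so we may assume $w\ge1$. Then $\ell_j'\ge W_j\ge w+1$. Put $c_j=1$ if $\ell_j'\ge3$, and $c_j=\frac12$ if $\ell_j'=2$. Counting the curves that can bound discs gives
$$p-2D\ge\delta_1+\delta_2+2(c_1+c_2-1)w',$$
where
$$\delta_j=W_j'(\ell_j'-2c_j)-w-2[\ell_j](W_j-w).$$

* If $\ell_j'=2$, then $\delta_j=W_j'-1-2[W_j']\ge0$.
* If $\ell_j'\ge3$ and $\ell_j\le2$, then $\delta_j\ge W_j-2-w\ge-1$.
* Otherwise $\delta_j=I_{jj}W_jW_j'-2W_j-2W_j'+w$. This is at least $-1$, except that it equals $-2$ when $I_{jj}=w=1$ and $W_j=W_j'=3$.

Suppose the exception occurs, say for $j=1$. Then $w'\ge1$ by $(*)$. So either $\delta_2\ge0$, or $2(c_1+c_2-1)w'\ge2$. In every case $p-2D\ge-2$. Hence $t\ne2$.

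## 4. Counting for $t\ge4$, and the case $t\ge6$

For a cycle with successive corner types $x_1,\dots,x_\ell$, put
$$\nu=\frac1t\sum_i\langle x_i-x_{i+1}\rangle,$$
where $\langle\cdot\rangle$ denotes the residue in $[0,t)$. This is the number of times the types wind downwards around $\mathbb Z/t$. For a face, add the values of its cycles. A face is *tight* if it is a disc with $\nu=1$.

Let $w_x$ be the number of Scharlemann discs of type $x$, and put $S=\sum w_x$. Let $E=\sum(\nu-\chi)$, summed over all other faces. Each term of $E$ is nonnegative, and it vanishes exactly for tight faces.

The two sides of each of the $pt/2$ edges contribute $(t-2)/t$ to $\sum\nu$. Also $\sum\chi=1-2g+pt/2$. Therefore
$$S-E=p-2g+1\ge\frac{p+3}2\ge2g+2.\tag{2}$$
This is an exact form of counts in [HM] and [DH].

**Lemma 3.** *Let $e$ be an $x(x+1)$-edge, and consider the adjacent face of the colour opposite to $x$.*

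(a) *If it is tight, its corners have types $x\pm1$. Its edges are $e$, one $(x-1)(x+2)$-edge, and edges joining corners of equal type.*

(b) *If it is not tight and contains $j$ such edges $e$, it contributes at least $j/2$ to $E$.*

*Proof.* Along $e$ the type goes from $x-1$ to $x+1$, which contributes $(t-2)/t$ to $\nu$. This proves (a). Each such step winds past $x-2$, so $\nu\ge j$, which proves (b). ∎

Say that type $x$ *occurs* if $w_x>0$. Counting edges at $v_{x+1}$ gives $w_x+w_{x+1}\le p/2$. By (2), two nonadjacent types occur. Their vertices are disjoint, and the edges of each contain an essential loop. So for each of them, all the edges joining its two vertices lie in an annulus.

For such a type $x$, the edges of its Scharlemann discs preserve cyclic order, so they form a rotation graph. These discs have a common length $\ell_x$. The number of other cycles of the rotation graph is coprime to $w_x$ and divides $w_x\ell_x$, so it is at most $\ell_x$. By (1),
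$$(w_x-1)(\ell_x-1)\le2g.\tag{3}$$

By Lemma 1(c), at most two types of each colour occur. Two types of the same colour cannot both have length $2$. They would give disjoint Möbius bands with parallel boundaries, and hence a Klein bottle.

**Lemma 4.** *Let $e,e'$ be edges of a type $x$ Scharlemann disc that form an essential loop. Suppose the faces across $e$ and $e'$ are tight.*

(a) *Any annulus $A$ containing the edges and vertices of these two faces has a cap on their side. The cap lies near the union of $A$, $H_{x\pm1}$ and the two faces.*

(b) *Neither $v_{x-1}$ nor $v_{x+2}$ is trapped by a Scharlemann disc whose vertices differ from $v_{x-1},\dots,v_{x+2}$.*

*Proof.* (a) Tube $A$ along $H_{x\pm1}$, obtaining a surface of genus two. The two face boundaries cross the ends of the tubes coherently, so each is nonseparating. They are not parallel: the ends of the tubes would cut an annulus between them into rectangles, one of which would make $e$ parallel to $e'$.

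Compress along both faces. No component is a disc, since $\hat T$ is incompressible. Hence $\partial A$ bounds an annulus, which meets $K^*$ at most $|A|-4$ times.

(b) These two vertices are joined by an edge, so both would be trapped. The two faces would then be bigons. Their union would give a homotopy from $e\cup e'$ to an inessential loop of $\hat T$, which is impossible. ∎

Now let $t\ge6$. Call a Scharlemann disc *surrounded* if all its neighbours are tight. The following situation is impossible:

$(**)$ *Only types $x,y$ occur, $\ell_y\ge3$, and no disc of type $x$ is surrounded.*

Indeed, Lemma 3(b) and (3) would give $S-E\le w_x/2+w_y\le2g+\frac32$, contrary to (2).

**One type of each colour.** Choose a disc of each type. By Lemma 1(b), one of the two caps is inessential; say it belongs to the disc $f$ of type $y$. Then $|A_f|>t/2$, so $\ell_y\ge3$.

By Lemma 4, a surrounded disc of type $x$ would give a second cap on the side of $f$, disjoint from the first. This contradicts Lemma 1(c). So we are in situation $(**)$.

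**Two types $x,y$ of one colour, say black.** Choose discs $f,f'$ of these types. Let $C,C'$ be the annuli complementary to $A_f\cup A_{f'}$.

Every white type that occurs is adjacent to both $x$ and $y$. To see this, suppose a white Scharlemann disc has type not adjacent to $y$. One of its vertices is not a vertex of $f$ or $f'$. It is not trapped, so it lies in $C$, say. The annulus of this disc misses $A_{f'}$ and contains at most $|C|+2\le t/2$ vertices. This contradicts Lemma 1(b).

Suppose first that $y=x\pm2$, say $x=1$ and $y=3$. Only types $1,2,3$ can occur. Let $N$ be the number of tight faces adjacent to discs of type $3$. Each contains a $25$-edge, so counting edges at $v_2$ gives $p\ge2w_1+2w_2+N$. Lemma 3(b) gives $E\ge w_3-N/2$. Hence $S-E\le p/2$, contrary to (2).

Otherwise only $x$ and $y$ occur. Their annuli are disjoint, and a bigon traps no vertex. So we may name the types so that $\ell_y\ge3$ and $|A_f|\le t/2$ for every disc $f$ of type $x$.

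Suppose such an $f$ is surrounded. By Lemma 4(b), the vertices $v_{x-1},v_{x+2}$ are both trapped by $f$, or both lie in one complementary annulus, say $C$. In the first case, apply Lemma 4(a) to $A_f$. In the second, apply it to $C$ enlarged by the two vertices of $f$ and the two edges of $f$ bordering $C$. Either way we get a white cap for an annulus that misses $A_{f'}$ and has at most $t/2$ vertices. This contradicts Lemma 1(b). So we are again in situation $(**)$.

It follows that $t=4$.

## 5. The case $t=4$

We may assume that both black types, $1$ and $3$, occur. Write $v_4=v_0$. The $12$-edges form two families, lying in an annulus $A_1$. The $34$-edges form two families, lying in an annulus $A_3$. Let $C,C'$ be the complementary annuli.

Every vertex meets $p$ edges. So there are $n$ edges of each of the kinds $12$ and $34$, and $n'=p-n$ edges of each of the kinds $23$ and $14$. Put $w'=\max(w_0,w_2)$.

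### 5.1 Runs

*Every white Scharlemann disc has edges crossing both $C$ and $C'$.* Suppose a disc $f$, of type $2$ say, has edges only across $C$. Then $|A_f|=2$, and its cap is essential and misses $K^*$. Shrink $A_1$ across $v_2$ so that it misses $A_f$, dragging its cap along. The shrunken annulus and the dragged cap each meet $K^*$ once. This contradicts Lemma 1(b).

Let $x$ be an occurring type whose $x(x+1)$-edges form two families, lying in an annulus $A$. A *run* is a maximal string of consecutive type $x$ corners in a cycle that also has other corners. It is entered by an edge at $v_x$ and left by an edge at $v_{x+1}$. Each of these edges lies *above* or *below* $A$.

**Lemma 5.** *There are positive integers $\ell'+\ell''=\ell_x$ with the following properties.*

* *A run entering below or leaving above has at least $\ell'$ corners.*
* *A run entering above or leaving below has at least $\ell''$ corners.*
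* *A run entering and leaving on the same side has at least $\ell_x$ corners.*

*Proof.* The corners of one Scharlemann disc divide the other type $x$ corners into $\ell_x$ intervals. Its edges divide $A$ into $\ell_x$ regions. Each region leads from the ends of one interval to the starts of another. This arranges the intervals and regions in a single cyclic sequence.

A run follows this sequence, and it can enter or leave only in the upper or the lower region. Let $\ell'$ and $\ell''$ count the intervals between these two regions. ∎

Each white Scharlemann disc supplies an edge above and an edge below $A_x$. Hence, for $x=1,3$,
$$n\ge\ell_xw_x+(\ell_x-2)w'.\tag{4}$$
If both white types occur, the same holds with the colours exchanged.

Use Lemma 2 to put both black types in normal position. It applies because a disc of length $p$ would give $n'=0$ and $S\le1+p/2$. If white now has lengths $(2,3)$ and black does not, exchange the colours and normalize again. Label the types so that $\ell_1\le\ell_3$.

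### 5.2 A genus estimate

**Lemma 6.** *If a black type $x$ has $\ell=\ell_x\ge3$ and $w_x\ge2$, then $2g-1\ge n-w_x-(\ell-2)$.*

*Proof.* Let $\mathcal G$ be the set of $x(x+1)$-edges. Call a disc face of $\mathcal G$ *outer* if it is not a Scharlemann disc. By (1), it suffices to rule out $\ell-1$ or more outer discs. Assuming there are that many, we show that $K$ is fibered with veering monodromy. This contradicts Ni's theorem.

*Step 1: eliminating the last edges.* Let $f',f''$ be the last two discs of the band. For a type $x$ corner, consider the difference of indices from it forward to the nearest corner of $f''$. Edges of $\mathcal G$ preserve this number, and moving forward along $\partial F$ decreases it. So every outer disc contains an edge of $f''$. At least $\ell-2$ outer discs therefore contain exactly one.

In an outer disc, the edges of $f'$ and $f''$ occur in consecutive pairs. Send each edge of $f''$ to the successor of the edge of $f'$ that precedes it on its outer side. This permutes the edges of $f''$ cyclically. Two of these edges are last. So there are at most $\ell-3$ edges such that neither the edge nor its image is last.

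Hence some outer disc either has exactly one last edge, or has none and has exactly one edge whose successor is last. Its boundary, or the loop formed by the successors, is null-homotopic and runs over last edges exactly once.

Let $\mathcal G^-$ be $\mathcal G$ without its last edges, and $\mathcal G^+$ be $\mathcal G$ without its first edges. The loop just found, together with $\partial f''$, shows that $\partial F\cup\mathcal G^-$ and $\partial F\cup\mathcal G$ carry the same subgroup $\Pi\le\pi_1F$. Symmetrically, $\partial F\cup\mathcal G^+$ also carries $\Pi$.

*Step 2: fibering.* Passing to successors is conjugation by a meridian. So the meridian normalizes the finitely generated nonabelian free group $\Pi$. The subgroup $\Pi\rtimes\mathbb Z\le\pi_1X$ is a nonelementary Kleinian group of Euler characteristic zero, so it has finite index.

Thus the commutator subgroup of $\pi_1X$ is finitely generated, and $K$ is fibered with fiber $F$. Since $\Pi$ has finite index in $\pi_1F$, all faces of $\mathcal G^\pm$ are discs.

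The monodromy or its inverse, followed by a $1/p$ rotation of $\partial F$, is represented by a homeomorphism $\phi$ taking each edge of $\mathcal G^-$ to its successor.

*Step 3: veering.* Fix a boundary line $\partial$ of the universal cover of $F$. The other boundary lines are linearly ordered. Lift $\phi$ so that it acts on $\partial$ by $P\mapsto P+4$; it preserves this order. For an endpoint $P\in\partial$ of a lifted edge of $\mathcal G$, let $L(P)$ be the line containing the other endpoint. Then $L$ is nondecreasing.

Let $P<P'$ be consecutive such endpoints. We claim that some iterate of $\phi$ takes $L(P)$ to or beyond $L(P')$. If $(P-4,P]$ contains an endpoint $P''$ of $\mathcal G^-$, then
$$\phi L(P)\ge L(P''+4)\ge L(P').$$
If $P'$ is an endpoint of $\mathcal G^+$, then $\phi L(P)\ge\phi L(P'-4)=L(P')$.

Otherwise $P$ lies on a last edge and $P'$ on a first edge. Let $Q$ be the lifted face of $\mathcal G$ along $[P,P']$, and let $Q^\pm\supset Q$ be the lifted faces of $\mathcal G^\pm$. Then $Q^-\cap\partial=[P-4,P']$, so $\phi Q^-=Q^+$.

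Since $w_x\ge2$, the face $Q$ is outer. It has no second last edge, for otherwise gluing it to $f''$ would produce a non-disc face of $\mathcal G^-$. Likewise it has no second first edge.

Let $L(P)=L_1<\dots<L_s=L(P')$ be the other boundary lines that $Q$ meets. Then $Q^-$ meets these lines and $N$ more, all below $L_1$. Here $N\ge1$, because $\ell\ge3$. The face $Q^+$ meets these lines and $N$ more, all above $L_s$. Therefore $\phi L_i\ge L_{i+1}$ for $i<s$, which proves the claim.

So the order-preserving map $\phi$ has an orbit that is unbounded in both directions. It therefore moves every line in the same direction. This says that the monodromy is right- or left-veering. ∎

### 5.3 Black lengths other than $(2,3)$

By our choice of colours, white does not have lengths $(2,3)$ either.

Suppose both white types occur. If both colours have lengths $(2,\ge4)$, add the inequalities (4) for the two longer types. This gives $p\ge2S$.

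Otherwise, by symmetry, both white lengths are at least $3$, so $n'\ge3w'+w_1$. We also have $n\ge w_1+2w_3+w'$. This follows from (4) if $\ell_1\ge3$, and by averaging $n\ge2w_1$ with $n\ge4w_3+2w'$ if $\ell_1=2$. Again $p\ge2S$, contrary to (2).

So at most one white type occurs. Since $w'\le n'/2$, (2) gives $w_1+w_3\ge(n+3)/2$. Hence $w_1,w_3\ge2$. For a black type $x$ with $\ell_x\ge3$, Lemma 6 and (2) give
$$n-w_x-S\le\ell_x-5 .$$
If $\ell_1\ge3$, choose $x$ with the larger $w_x$. By (4), the left side is at least $(\ell_x-3)w_x$, a contradiction. If $\ell_1=2$, choose $x=3$. The left side is at least
$$n/2-2w_3-w'\ge(\ell_3-4)w_3/2\ge\ell_3-4,$$
again a contradiction.

### 5.4 Black lengths $(2,3)$

**Positions of the edges.** Put $w=w_3$. By normal position, both $12$-families have $w_1$ edges.

Choose the indices so that the corners of the type $3$ discs fill $[0,w)$, $[s,s+w)$ and $[2s,2s+w)$. The *large* $34$-family joins $j$ to $j+s$, for $0\le j<s+w$. The *small* family joins $j$ to $j+2s$, for $0\le j<w$. Since $n=s+2w=2w_1$, we can write $s=2k$. Put $m'=2k-w$ and $m=p-4k-w$. Then
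$$w_1=w+k,\qquad n=3w+m',\qquad n'=m+m',\qquad p=6k+m-m'.$$

At $v_3$, the $23$-edges occupy $I=[4k+w,p)$ and one of the intervals $[w,2k)$, $[2k+w,4k)$. These lie on opposite sides of $A_3$. Call the $m$ edges at $I$ *short* and the other $m'$ edges *long*. The same description holds for the $14$-edges at $v_4$.

The type $1$ corners outside the band therefore form intervals of lengths $m$ and $m'$. They are
$$R=I+\alpha,\qquad R'=[w+k,3k)+\alpha$$
for some $\alpha$, where the short $23$-edges join $I$ to $R$. If $m\ne m'$, the short $14$-edges also join $I$ to $R$.

If $m,m'>0$, each of $C,C'$ contains edges of both kinds. The edges of one kind in either annulus are then parallel. In particular, the short $23$-edges translate indices by $\alpha$, and the long ones by $\alpha\pm k$. If $m'=0$, the short $23$-edges preserve cyclic order.

**Three inequalities.** From (2),
$$m+m'+2E\le2w+2w_0+2w_2-3.\tag{5}$$
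If $w\ge2$, Lemma 6 gives $2g\ge2k+w$, and so
$$m\ge w+1,\qquad\text{and}\qquad m\ge w+3\ \text{ if $w$ is odd}.\tag{6}$$
Put $\rho=\#(R\setminus I)$. For $0\le u\le\rho$ we claim that
$$2u-2\lceil u/2k\rceil\le\begin{cases}m-w+5&\text{if }m'>0,\\ m-w+7&\text{if }m'=0.\end{cases}\tag{7}$$

To prove (7), choose an interval $J\subset R\setminus I$ of $u$ indices. Let $e_j$, $j\in J$, be the short $23$-edge at the point $4j+2$. Let $\mathcal G$ consist of these edges and all $34$-edges.

For $0\le i<4k+w$, give the arc $\gamma_i=[4i,4i+3]$ the *height* $i$ modulo $2k$. The other endpoints of the $e_j$ lie on the arc $\Gamma\subset\partial F$ made of the corners with indices in $I$. Give the segment of $\Gamma$ following $e_j$ the height $j+1$. It ends at $e_{j+1}$, with at most one exception if $m'>0$ and at most two if $m'=0$.

The $34$-edges preserve indices modulo $2k$. So a cycle of $\mathcal G$ gains one unit of height whenever it passes through type $3$ corners, or crosses an $e_j$ towards $\Gamma$. Unless it stays within type $3$ corners, it must do one of the following:

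* enter $\Gamma$ at its initial point;
* use an exceptional segment;
* reach height $w$ by entering $\gamma_w$, $\gamma_{w+2k}$, or one of at most $\lceil u/2k\rceil$ segments of $\Gamma$.

Hence $D(\mathcal G)\le w+4+\lceil u/2k\rceil$, with one more allowed when $m'=0$. Now (1) and $p\ge4g+1$ give (7).

**No white type occurs.** By (5), $w\ge2$. Then (5) and (6) give $m'\le w-4$ and $m-m'\ge5$. Also $\rho\le m<4k$.

By Lemma 3(b) and (5), the number of tight white faces is at least $n-2E\ge w+m+2m'+3$. At least $w+m+3$ of them have no long edge.

Such a face with a short $23$-edge has a type $2$ corner with index in $R\setminus I$. One with a short $14$-edge has a type $0$ corner with index in $R\setminus(I+1)$. The rest are bigons. If there are $Z$ such bigons, then
$$w+m+3\le Z+\min(2m,\,2\rho+1).\tag{8}$$

Suppose $Z=0$. Then $m\ge w+3$, so $w\ge6$ by (5). But (7) and (8) give $w+m+2\le2\rho\le m-w+11$, a contradiction.

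So there is a white bigon. Read from the end of one black corner to the start of the next, a $12$-edge changes the index by $\pm3k$. A large $34$-edge changes it by $\pm2k$, and a small one by $\pm4k$. Following the bigon around $\partial F$ shows that the changes along its two edges add up to $1$ modulo $p$.

Since $p\ge6k+5$ and $k\ge2$, the $34$-edge must be small, and $p=7k\pm1$. Thus $Z\le w$ and $m=m'+k\pm1$.

It follows that $k\ge4$, and $m'>0$ by (6). From $m'\le w-4$ we get $m'\le k-2$, so $w\ge6$ and $m<2k$. Now (7) gives $2\rho\le m-w+7$. By (8), $Z\ge2w-5>w$, a contradiction.

**Some white type occurs.** Then $m,m'\ge w'>0$, and Lemma 5 applies to each occurring white type $z$. The two $12$-families lie on opposite sides of its annulus, and so do the two $34$-families. The large family has $w_1+k$ edges. So at least $k$ runs enter and leave on the same side. Therefore
$$n'\ge2w_z+k\quad\text{if }\ell_z=2,\qquad n'\ge3w_z+w_1+k\quad\text{if }\ell_z\ge3.$$
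The second inequality says that $m\ge3w_z+2w$.

If no white type has length $2$, then $m+m'\ge4w'+2w$, contrary to (5). By symmetry, assume $\ell_2=2$. Then $w_0=0$ or $\ell_0\ge3$, and (5) gives
$$k+2E\le2w+2w_0-3,\qquad m\le2w+2w_0+m'-3.\tag{9}$$
Two consequences follow.

* If $w_0=0$, then $w\ge2$, so $k\ge2$, and so $w\ge3$.
* If $w_0>0$, then $m'\ge w_0+3$, so $k\ge3$ and $w+w_0\ge3$.

A type $2$ bigon has one short and one long edge, so $2\alpha\equiv\pm k\pmod p$. It also has a corner with index in $I\cap R'$, which excludes $\alpha\equiv\pm k/2$. Hence $\alpha\equiv\pm(p-k)/2$. We may therefore apply (7) with
$$u=\min\bigl(m,\ (p-k)/2,\ 4k\bigr),$$
obtaining $2u\le m-w+9$.

If $u=4k$, then $m\ge5w+4m'-9$. If $u=(p-k)/2$, then $3k+2w\le9$. Each contradicts (9) or its consequences. So $u=m$. Thus $m+w\le9$, and $m+w\le7$ if $m\le2k$.

If $w_0=0$, then (6) leaves $(w,m)=(3,6)$ or $(4,5)$. In both cases $2k\ge6$: use (9) in the first and $m'>0$ in the second. Then $m\le2k$, a contradiction.

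If $w_0>0$, then $m+w\ge3(w+w_0)\ge9$. Equality holds, so (9) gives $k=3$ and $E=0$, and $p=21$. In particular $3\mid\alpha$ and $m\ne m'$.

Follow a white cycle, and record modulo $3$ the displacement along $\partial F$ from the start of each corner to the start of the next. It is $-1$ for a $12$- or $34$-edge, $0$ for a $23$-edge, and $1$ for a $14$-edge. The total is zero, so every tight white face has at least two $14$-edges. Since $E=0$, there are $n$ such faces, and so $n'\ge2n$. But $n=2w+6\ge8$ and $n+n'=21$.

This contradiction completes the proof of Theorem A. ∎

## 6. Proofs of Theorem B and Corollary C

Let $K$ be fibered, and let $d\subset\partial X$ be the degeneracy locus of its suspension flow. We use three known facts.

* If the monodromy is right-veering, $d$ is a single curve of integral slope $m$, with $2\le m\le4g-2$. If it is neither right- nor left-veering, $d$ consists of $m\ge1$ meridians. See [Ga, HKM] and [Ni, §2].
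* If $\Delta=\Delta(d,r)\ge2$, then $K(r)$ carries a pseudo-Anosov flow in which the core is a closed orbit with $\Delta$ prongs [F]. In particular, $K(r)$ is irreducible.
* Up to finite covers, a pseudo-Anosov flow on a Seifert fibered space is topologically equivalent to the geodesic flow of a hyperbolic surface [BF, Theorem A].

**Lemma 7.** *If $r$ is exceptional and not toroidal, then either $\Delta\le1$, or $\Delta=2$ and $d$ has two components.*

*Proof.* Suppose $\Delta\ge2$. By geometrization, $K(r)$ is Seifert fibered over $S^2$ with three exceptional fibers. Its fiber class is central.

By [BF], the flow has no singular orbit, so $\Delta=2$. Moreover, the stable leaf space in the universal cover is a line, on which some power of the fiber class acts freely.

If $d$ were connected, the stable leaf of the core would be a Möbius band. The core would then reverse the orientation of the leaf space, and so have a unique fixed point. Every central element would fix that point, a contradiction. ∎

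*Proof of Theorem B.* Write $r=p/q$ with $q>0$. In case (1), Lemma 7 gives $|p-qm|\le1$. Hence $1\le r\le4g-1$.

In case (2), a toroidal slope is integral by (E3). For any other exceptional slope we have $\Delta=mq$, and Lemma 7 gives $q=1$. ∎

*Proof of Corollary C.* Let $r$ be exceptional with $|r|>4g$. By (E1) and Theorem A, $K(r)$ is irreducible and contains no incompressible torus. So it is Seifert fibered.

It is not an L-space. Otherwise $K$ or its mirror would be fibered with right-veering monodromy (see [Ni, §1]), contrary to Ni's theorem. In particular its fundamental group is infinite. Its base is therefore a sphere with three cone points. ∎
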